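\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\inv}{^{-1}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\HQ}{{\mathbb H}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GEN}[1]{\langle #1 \rangle}
\newcommand{\Gb}{\overline{G}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Non-normal subgroups and subgroup separability]{Non-normal subgroups and subgroup separability in integral group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Del R\'{\i}o, Ruiz Mar\'{\i}n and Zalesskii listed the finite groups $G$ for which the unit group of $\Z G$ can be subgroup separable. We derive their list from one identity for the index of a non-normal subgroup, without classification theorems for group algebras. The original argument misses the groups $Q_8\times C_p$ with $p\equiv 1 \pmod 8$ and $2$ of odd order modulo $p$. We exclude these by reducing a Shimura surface modulo a prime.
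\end{abstract}

\maketitle

A group is called subgroup separable if each of its finitely generated subgroups is an intersection of subgroups of finite index. Free groups have this property by a theorem of M.~Hall \cite{Hall}, and so do the Bianchi groups \cite{ALR,LR}. It fails for the direct product of two non-abelian free groups \cite{AG} and for $\SL_3(\Z)$. H.~Sun \cite{Sun} proved that it also fails for the non-uniform arithmetic lattices of real hyperbolic spaces of dimension at least four.

Del R\'{\i}o, Ruiz Mar\'{\i}n and Zalesskii \cite{RRZ} studied this property for the unit group $\Z G^*$ of the integral group ring of a finite group $G$. Their main result, Theorem~\ref{Main} below, confines a non-abelian $G$ to a short list. They first restrict the simple components of $\Q G$. We keep this step and prove it again as Proposition~\ref{Components}. They then treat decomposable, nilpotent and non-nilpotent groups in turn. For this they use theorems of Roquette, Jespers and Leal, Jespers and del R\'{\i}o, and Gow and Huppert, together with the Wedderburn decompositions of a number of small groups.

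In this paper the second step is replaced by a dimension count. If $\Q G$ has a single matrix component $M_2(D)$, then
$$[G:H]-[G:H^G]=2\dim_\Q D$$
for every non-normal subgroup $H$, with normal closure $H^G$. So no non-normal subgroup properly contains another, and the list follows by elementary group theory. That the matrix components constrain the non-normal subgroups is a known idea. It appears in work of Liu and Passman \cite{LP}, Jespers and W.-L.~Sun \cite{JS} and Ladisch \cite{Lad}. The last two papers rely on classifications by Bo\v{z}ikov and Janko and by Blackburn, which the identity lets us avoid.

One point of \cite{RRZ} needs repair. The proof of Lemma~3 there asserts that the Hamiltonian quaternion algebra over $\Q(\zeta_p)$ splits for every odd prime $p\not\equiv-1\pmod 8$. This fails for $p=73$, for instance. Nor can one appeal to the congruence subgroup property, which is open for quaternion division algebras \cite{Rap}. Lemma~\ref{OneModEight} closes the gap, so the theorem is true as stated. That lemma uses arithmetic geometry, but it is needed only for the primes that the original proof does not reach.

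\bigskip

We begin with notation. We write $R^*$ for the unit group of a ring $R$, $\zeta_n$ for a primitive $n$-th root of unity, and $x^y=y\inv xy$. The groups $C_n$, $D_{2n}$ and $Q_{4n}$ are cyclic, dihedral and quaternion of the indicated orders, and $Y$ denotes a central product. We also need
\begin{align*}
C_4\rtimes C_4&=\GEN{a,b\mid a^4=b^4=1,\ a^b=a\inv},\\
D_{16}^+&=\GEN{a,b\mid a^8=b^2=1,\ a^b=a^5},\\
\mathcal D&=\GEN{a,b,c\mid a^2=b^2=c^4=1,\ c\text{ central},\ ba=c^2ab}\cong Q_8YC_4.
\end{align*}
A non-abelian group whose subgroups are all normal is called Hamiltonian. A finite Hamiltonian group has the form $Q_8\times U$, with $U$ abelian and without elements of order $4$ \cite[5.3.7]{Rob}. The extraspecial groups of order $32$ are $D_8YD_8$ and $D_8YQ_8$ \cite[5.3.8]{Rob}.

Let $\HQ(F)$ be the quaternion algebra $\left(\frac{-1,-1}{F}\right)$. The algebra $\HQ(\Q)$ ramifies exactly at $2$ and $\infty$, and a quaternion division algebra over a local field is split precisely by the extensions of even degree. Hence, for an odd prime $p$, the algebra $\HQ(\Q(\zeta_p))$ splits if and only if $2$ has even order modulo $p$. The order of $2$ modulo $73$ is $9$.

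As in \cite{RRZ}, a finite dimensional simple rational algebra is called VC if it is a field or a totally definite quaternion algebra. If $g$ is a unit of finite order in a VC algebra, then $g+g\inv$ is central. Indeed, in the quaternion case $g$ has reduced norm $1$, so $g+g\inv$ is its reduced trace.

We use the following standard facts.
\begin{enumerate}
\item[(S1)] Subgroup separability passes to subgroups and to overgroups of finite index. Two orders in a semisimple rational algebra have commensurable unit groups. So if $\Z G^*$ is subgroup separable, then so is the unit group of any order in a direct factor of $\Q G$.
\item[(S2)] Let $\Lambda$ be a finitely generated subgroup of a subgroup separable group $\Gamma$, and let $\Lambda_0$ have finite index in $\Lambda$. Then $\Gamma_0\cap\Lambda\subseteq\Lambda_0$ for some normal subgroup $\Gamma_0$ of finite index in $\Gamma$. (Separate $\Lambda_0$ from representatives of its other cosets in $\Lambda$, and take a normal core.) Thus the profinite completion of $\Lambda$ embeds in that of $\Gamma$.
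\item[(S3)] If a simple algebra is not VC, then the unit group of an order in it is not virtually solvable \cite[Theorem~2]{Kle}. By the Tits alternative it contains a non-abelian free group.
\item[(S4)] The congruence kernel of $\SL_2(\Z)$ is infinite. That of $\SL_3(\Z)$ is trivial \cite{BMS}. That of $\SL_2(\OO_L)$ is finite when $\OO_L$ is the ring of integers of a number field $L$ that is neither $\Q$ nor imaginary quadratic \cite{Serre}.
\end{enumerate}

\bigskip

\begin{proposition}\label{Components}
Let $G$ be a finite group with $\Z G^*$ subgroup separable. Then at most one simple component of $\Q G$ is not VC. A component that is not a division algebra has the form $M_2(D)$, where $D$ is $\Q$, an imaginary quadratic field or a quaternion division algebra with center $\Q$.
\end{proposition}

\begin{proof}
A direct product of two non-abelian free groups is not subgroup separable, so the first claim follows from (S1) and (S3).

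Let $M_n(D)$ be a component, with $D$ a division algebra and $n\ge2$. Suppose that $n\ge3$, or that $D$ has a subfield $L$ that is neither $\Q$ nor imaginary quadratic. Then the unit group of a suitable order contains $\Gamma=\SL_3(\Z)$ or $\Gamma=\SL_2(\OO_L)$. By (S1) and (S2), the congruence kernel of $\SL_2(\Z)$ embeds in that of $\Gamma$, contrary to (S4). So $n=2$, and the maximal subfields of $D$ are $\Q$ or imaginary quadratic. This leaves only the stated algebras.
\end{proof}

For a subgroup $H$ of $G$ put $\widehat H=\frac1{|H|}\sum_{h\in H}h$. This idempotent is central if and only if $H$ is normal. In a component that is a division algebra, $\widehat H$ maps to $1$ if $H$ maps trivially, and to $0$ otherwise. In particular its image there is central and equals the image of $\widehat{H^G}$.

\emph{In the next three lemmas we assume that $\Z G^*$ is subgroup separable and that $G$ has a non-normal subgroup.} Then some component $A$ of $\Q G$ is not a division algebra. By Proposition~\ref{Components}, $A=M_2(D)$ with $d=\dim_\Q D\in\{1,2,4\}$, and all other components are VC. Let $e$ be the identity of $A$, and put
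$$K=\{g\in G: ge=e\},\qquad \Gb=G/K\cong Ge.$$

\begin{lemma}\label{Index}
\begin{enumerate}
\item Every non-normal subgroup $H$ of $G$ satisfies $[G:H]-[G:H^G]=2d$.
\item If $K\ne1$, then $K=\{1,k\}$ has order $2$, and $g^2=k$ for every $g\in G$ that has a conjugate outside $\{g,g\inv\}$.
\item Every non-normal subgroup of $G$ contains $K$ with prime index.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $\widehat H$ is not central, $\widehat He$ is an idempotent of rank one in $M_2(D)$. The central idempotent $\widehat{H^G}e$ is $0$, because otherwise $H\subseteq K$ and $\widehat He=e$. Since $\widehat H$ and $\widehat{H^G}$ agree in the other components,
$$\Q G\widehat H=\Q G\widehat{H^G}\oplus A\widehat H.$$
These three left ideals have dimensions $[G:H]$, $[G:H^G]$ and $2d$.

(2) Let $g^x\notin\{g,g\inv\}$. Such elements exist because some cyclic subgroup is not normal. The element $u=g+g\inv-g^x-(g^x)\inv$ vanishes in every VC component. So it lies in $A$, and is fixed by multiplication by $K$. The elements with positive coefficient in $u$ are $g$ and $g\inv$. Hence $gK\subseteq\{g,g\inv\}$, that is, $K\subseteq\{1,g^{-2}\}$.

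(3) Let $H$ be non-normal. Then $[G:H^G]\le\frac12[G:H]$, so (1) gives $2d<[G:H]\le4d$. A proper subgroup $H_0$ of $H$ has index greater than $4d$, and is therefore normal. It follows that $H$ is not generated by its proper subgroups. So $H$ is cyclic, and it contains $K$ by (2). Moreover $\widehat{H_0}e$ is a central idempotent of $A$, and it is non-zero because $\widehat{H_0}\widehat He=\widehat He$. Thus $H_0\subseteq K$. Hence $K$ is the unique maximal subgroup of the cyclic group $H$.
\end{proof}

\begin{lemma}\label{Quotient}
The group $\Gb$ is isomorphic to $D_6$, $D_8$, $\mathcal D$, $D_{16}^+$ or $D_8YQ_8$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Index}, $\Gb$ has non-normal subgroups, they all have prime order, and they satisfy the index identity. Choose one, $H=\GEN h$, of least order $q$. Let $h'\notin H$ be a conjugate of $h$. The group $N=\GEN{h,h'}$ does not have prime order, so it is normal and is the normal closure of $H$. With $n=[N:H]$ the identity reads
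$$[\Gb:N]\,(n-1)=2d.$$
Hence $[\Gb:N]$ is a power of $2$ and $n\in\{2,3,5,9\}$.

\emph{Assume that $q$ is odd.} By the choice of $q$, a Sylow $2$-subgroup $P$ of $\Gb$ is normal. If $q\nmid n$, then $H$ is a non-normal Sylow subgroup of $N$, so some divisor $m>1$ of $n$ is congruent to $1$ modulo $q$. This is impossible, since $m-1$ is a power of $2$. So $N$ is a $q$-group and $\Gb=N\times P$. But then $H$ lies in a maximal subgroup of $N$, and this subgroup is normal in $\Gb$, a contradiction. Therefore $q=2$, and $N$ is dihedral of order $2n$.

\emph{Assume that $n$ is odd.} Then $H$ is a self-normalizing Sylow subgroup of $N$. The normalizer of $H$ in $\Gb$ contains $H$ but not $N$. So it is not normal, and hence equals $H$. The Frattini argument gives $\Gb=N\cong D_{2n}$. Then $M_2(\Q(\zeta_n+\zeta_n\inv))$ is a component of $\Q G$, and Proposition~\ref{Components} forces $n=3$.

\emph{Assume that $n=2$.} Then $|\Gb|=8d$. The center $Z$ of $\Gb$ embeds in the center of $A$. So $Z$ is cyclic, and $|Z|=2$ unless $d=2$. Let $z$ be the involution of $Z$. Every subgroup containing $z$ is normal. Every element of order $4$ generates a normal subgroup, and so has square $z$.

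If $\Gb/\GEN z$ were not abelian, it would be Hamiltonian. There would then be $a,b\in\Gb$ with $a^b\equiv a\inv$ and $a^2\equiv b^2\not\equiv1$ modulo $\GEN z$. Then $b$ both inverts and centralizes $a^2$, so $a$ has order $4$ and $a^2=z$, a contradiction. Thus $\Gb{}'=\GEN z$. Consequently squares are central, and the commutator is a non-degenerate alternating form on the $\F_2$-space $\Gb/Z$. In particular $[\Gb:Z]$ is a power of $4$.

If $d=1$, then $\Gb\cong D_8$. If $d=4$, then $\Gb$ is extraspecial of order $32$. Since $D_8YD_8$ has a non-normal subgroup of order $4$, we get $\Gb\cong D_8YQ_8$. If $d=2$, then $|Z|=4$ and $\Gb=\GEN{Z,h,x}$ with $x^h=xz$. If $x^2$ generates $Z$, then $\Gb\cong D_{16}^+$. Otherwise we multiply $x$ by an element of $Z$ to get $x^2=1$, and $\Gb\cong\mathcal D$.
\end{proof}

\begin{lemma}\label{Lift}
If $K\ne1$, then $G$ is isomorphic to $Q_{12}$, $C_4\rtimes C_4$, $Q_{16}$ or $Q_8\times C_4$.
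\end{lemma}

\begin{proof}
By Lemma~\ref{Index}(2), $K$ is generated by a central involution $k$, and the following hold for $g\in G$ with image $\bar g\in\Gb$.
\begin{enumerate}
\item[(a)] If $\bar g$ is a non-central involution, then $g^2=k$.
\item[(b)] If $\bar g^2\ne1$, then every conjugate of $g$ is $g$ or $g\inv$.
\end{enumerate}
Property (b) rules out $\Gb\cong D_{16}^+$.

Let $\Gb\cong D_{2n}$ with $n=3$ or $4$. Lift two generating involutions to $h$ and $h'$, and put $y=hh'$. By (a), $h^2=h'^2=k$, so $y^h=y\inv$. Also $G=\GEN{y,h}$ and $y^n\in K$. For $n=3$ this gives $Q_{12}$. For $n=4$ it gives $C_4\rtimes C_4$ if $y^4=1$, and $Q_{16}$ if $y^4=k$.

In the remaining cases $\Gb=\GEN{\bar a,\bar b}YW$, with $\GEN{\bar a,\bar b}\cong Q_8$ and $W\cong C_4$ or $D_8$. Suppose that $u,v\in G$ have non-commuting images of order $4$. By (b) they invert each other, so $u^{-2}=u\inv v\inv uv=v^2$. Then $v$ both inverts and centralizes $u^2$, and so
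\begin{equation}\label{Squares}
u^2=v^2\quad\text{and}\quad\GEN{u,v}\cong Q_8.
\end{equation}
In particular $Q=\GEN{a,b}$ is isomorphic to $Q_8$, and $k\notin Q$. Let $w$ lift an element of order $4$ of $W$. By (b), $w$ centralizes $Q$. The image of $aw$ is a non-central involution, so (a) gives $w^2=a^2k$. If $W\cong C_4$, it follows that $G=Q\times\GEN w\cong Q_8\times C_4$. If $W\cong D_8$, let $h$ lift a non-central involution of $W$. The image of $bh$ has order $4$ and commutes with neither $\bar a$ nor $\bar w$. By \eqref{Squares}, $a^2=(bh)^2=w^2$, a contradiction.
\end{proof}

\bigskip

We now prepare the repair announced above. Let $p\equiv1\pmod8$ be a prime, and let $F=\Q(\sqrt p)\subseteq\Q(\zeta_p)$. Let $B$ be the rational quaternion algebra ramified exactly at $2$ and $p$, and let $\OO$ be a maximal order of $B$. Then $B$ is indefinite, and $B\otimes F$ is a division algebra because $2$ splits in $F$. Let $\Lambda\subseteq\Delta$ be the groups of elements of reduced norm $1$ that are congruent to $1$ modulo $3$ in $\OO$ and in $\OO\otimes\OO_F$. If $\mathcal H$ is the upper half plane, they are the fundamental groups of the compact curve $\Lambda\backslash\mathcal H$, of genus at least $2$, and of the compact surface $\Delta\backslash\mathcal H^2$.

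These are connected components of two moduli spaces of polarized abelian varieties with level $3$ structure. The first classifies abelian surfaces with an action of $\OO$, and the second abelian fourfolds with an action of $\OO\otimes\OO_F$. The diagonal map between them is $T\mapsto T\otimes\OO_F$. Let $\ell\nmid6p$ be a prime that is inert in $F$. Both moduli spaces are smooth and projective over $\Z_{(\ell)}$ \cite[\S5]{Kot}. So the two components and the diagonal map reduce to a morphism $f:C\to X$ of smooth connected projective varieties over $\overline\F_\ell$. A point is called superspecial if its abelian variety is a product of supersingular elliptic curves. We need three known results.
\begin{enumerate}
\item[(G1)] Specialization maps the profinite completions of $\Lambda$ and $\Delta$ onto the \'etale fundamental groups $\pi_1(C)$ and $\pi_1(X)$, compatibly with $f$. It induces isomorphisms on the maximal prime-to-$\ell$ quotients \cite[Expos\'e X]{SGA}.
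\item[(G2)] The non-ordinary locus of $C$ or $X$ is the zero set of the Hasse invariant, which is a section of an ample line bundle. The non-ordinary locus $S$ of $X$ is a curve whose normalization is a disjoint union of projective lines. Its singular points are its superspecial points, and they are ordinary double points. This description is due to Stamm \cite{Sta}. For our surfaces see \cite[\S\S3--4]{KR}, where the moduli problem is written in a Morita equivalent form.
\item[(G3)] An abelian variety of dimension $g\ge2$ over $\overline\F_\ell$, whose $\ell$-divisible group is that of a product of supersingular elliptic curves, is isomorphic to $E^g$ for any given supersingular elliptic curve $E$. See \cite[Theorem~2]{Oort} and \cite[Theorem~3.5]{Shi}.
\end{enumerate}
The idea of controlling finite covers through supersingular points goes back to Ihara's work on modular curves \cite{Iha}.

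\begin{lemma}\label{OneModEight}
If $p\equiv1\pmod8$ is prime, then the unit group of an order in $\HQ(\Q(\zeta_p))$ is not subgroup separable.
\end{lemma}

\begin{proof}
The invariants of $B$ and $\HQ(\Q)$ differ only at $p$ and $\infty$, where $\Q(\zeta_p)$ has even local degree. So $B\otimes\Q(\zeta_p)\cong\HQ(\Q(\zeta_p))$, and by (S1) it suffices to show that $\Delta$ is not subgroup separable.

Suppose that it is. By (S2), $\Delta$ has a normal subgroup $\Delta_0$ of finite index with $\Delta_0\cap\Lambda\subseteq\Lambda'\Lambda^7$. By Dirichlet's theorem there is a prime $\ell>6p[\Delta:\Delta_0]$ that is a non-square modulo $p$ and satisfies $\ell\equiv2\pmod{21}$. It is inert in $F$. By (G1), $\Delta/\Delta_0$ is a quotient of $\pi_1(X)$, and $\Lambda/\Lambda'\Lambda^7$ is the largest elementary abelian $7$-quotient of $\pi_1(C)$. Therefore
\begin{equation}\label{Kernel}
\text{every continuous homomorphism }\pi_1(C)\to\F_7\text{ vanishes on }\ker f_*.
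\end{equation}

Let $\varphi$ be the $\ell^2$-power Frobenius endomorphism of the two moduli spaces. It commutes with $f$, and we claim that it fixes every superspecial point. In (G3), take $E$ defined over $\F_\ell$. Its Frobenius over $\F_{\ell^2}$ is the scalar $-\ell$, which is congruent to $1$ modulo $3$. Hence all endomorphisms, polarizations and $3$-torsion points of $E^g$ are defined over $\F_{\ell^2}$, and the claim follows.

By ampleness, $C$ has a non-ordinary point $x$. Since $\OO\otimes\Z_\ell\cong M_2(\Z_\ell)$, its $\ell$-divisible group is the square of a connected group of dimension one and height two. So $x$ is superspecial by (G3), and hence so is $f(x)$. Thus $\varphi$ preserves $C$, $X$ and $S$. We use $x$ and $f(x)$ as base points, and put $\Phi=\varphi^2$.

The preimage of $S$ in a connected finite \'etale cover of $X$ supports an ample divisor on a smooth projective surface, so it is connected \cite[III.7.9]{Har}. Therefore $S$ is connected and $\pi_1(S)\to\pi_1(X)$ is surjective. Consider the graph whose vertices are the projective lines and the double points of $S$, with one edge for each branch at a double point. Projective lines are simply connected, so the finite \'etale covers of $S$ correspond to the finite covers of this graph. Now $\varphi$ fixes each double point and permutes its two branches. So $\Phi$ acts trivially on the graph, hence on $\pi_1(S)$, and hence on $\pi_1(X)$.

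It follows that $\Phi_*(\gamma)\gamma\inv\in\ker f_*$ for every $\gamma\in\pi_1(C)$. By \eqref{Kernel}, $\Phi$ acts trivially on $H^1(C,\F_7)$. As $C$ has positive genus, $H^2(C,\F_7)\cong\F_7$ is spanned by cup products, so $\Phi$ acts trivially on it too. But $\Phi$ acts on $H^2(C,\F_7)$ by its degree $\ell^4\equiv2\pmod7$, a contradiction.
\end{proof}

\begin{theorem}\label{Main}
Let $G$ be a non-abelian finite group such that $\Z G^*$ is subgroup separable. Then $G$ is isomorphic to one of
$$D_6,\ D_8,\ Q_{12},\ C_4\rtimes C_4,\ \mathcal D,\ D_{16}^+,\ Q_{16},\ Q_8\times C_3,\ Q_8\times C_4,\ D_8YQ_8,$$
to $Q_8\times C_2^n$ with $n\ge0$, or to $Q_8\times C_p$ with $p$ prime and $p\equiv-1\pmod8$.
\end{theorem}

\begin{proof}
If $G$ has a non-normal subgroup, apply Lemma~\ref{Quotient} when $K=1$ and Lemma~\ref{Lift} when $K\ne1$.

Otherwise $G=Q_8\times U$, with $U$ abelian and without elements of order $4$. The algebra $\Q U$ has one component $\Q(\zeta_m)$ for each cyclic subgroup of order $m$ of $U$. It gives a component $\HQ(\Q(\zeta_m))$ of $\Q G$, which is not VC if $m>2$. By Proposition~\ref{Components}, $U$ has at most one cyclic subgroup of order greater than $2$. So $U\cong C_2^n$, or $U\cong C_p$ with $p$ an odd prime. If $p\equiv\pm3\pmod8$, then $2$ is a non-square modulo $p$ and has even order. Then $\HQ(\Q(\zeta_p))\cong M_2(\Q(\zeta_p))$, and Proposition~\ref{Components} gives $p=3$. The case $p\equiv1\pmod8$ is excluded by Lemma~\ref{OneModEight} and (S1).
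\end{proof}

We close with the converse, on which nothing above depends. For $G=Q_8\times C_2^n$ every component of $\Q G$ is VC. For each other group of Theorem~\ref{Main} exactly one component is not VC, as recorded in the following table (compare \cite{RRZ}).
$$\begin{array}{cc}
G&\text{non-VC component}\\\hline
D_6,\ D_8,\ Q_{12},\ C_4\rtimes C_4,\ Q_{16}&M_2(\Q)\\
Q_8\times C_3&M_2(\Q(\sqrt{-3}))\\
Q_8\times C_4,\ \mathcal D,\ D_{16}^+&M_2(\Q(i))\\
D_8YQ_8&M_2(\HQ(\Q))\\
Q_8\times C_p,\ p\equiv-1\pmod8&\HQ(\Q(\zeta_p))\\\hline
\end{array}$$
The positive part of the last theorem, and its proof, are those of \cite{RRZ}. The negative part is a direct application of \cite{Sun}.

\begin{theorem}
The group $\Z G^*$ is subgroup separable if $G=Q_8\times C_2^n$, or if $G$ appears in the first three rows of the table. It is not subgroup separable if $G=D_8YQ_8$.
\end{theorem}

\begin{proof}
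The unit group of an order in a VC algebra is finitely generated and virtually abelian. So in the first case $\Z G^*$ is commensurable with $\Gamma\times\Z^r$, where $\Gamma$ is trivial, free or a Bianchi group. Such a $\Gamma$ is subgroup separable, and hence so is $\Gamma\times\Z^r$ by \cite[Theorem~4]{AG}. For $G=D_8YQ_8$, the group $\Z G^*$ is commensurable with $\SL_2(\HQ(\Z))$. Modulo its finite center this is a non-uniform arithmetic lattice of hyperbolic $5$-space, so \cite[Theorem~1.2]{Sun} applies.
\end{proof}

Only the groups $Q_8\times C_p$ with $p\equiv-1\pmod8$ remain undecided. For these primes $\Q(\zeta_p)$ has no real quadratic subfield, so the proof of Lemma~\ref{OneModEight} does not apply.

\end{document}
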